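\documentclass[12pt, a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\erk}{{\rm rk}^{\scriptscriptstyle\exists}}
\newcommand{\pow}[1]{^{(#1)}}
\newcommand{\ul}{\underline}
\newcommand{\Kbar}{\overline{K}}
\DeclareMathOperator{\efd}{efd}

\title[Existential rank of intersections]{An elementary bound for the existential rank\\ of an intersection of diophantine sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

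\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Daans, Dittmann and Fehm that, over a field finitely generated over a perfect field, one existential quantifier can be saved when two diophantine sets are intersected.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Quantitative forms of Hilbert's tenth problem lead one to count the unknowns in a diophantine definition.
Let $K$ be a field. By a {\em formula} we mean a first-order formula in the language of rings with parameters from $K$.
A set $D\subseteq K^n$ is {\em diophantine} if it is defined in $K$ by a formula
\begin{equation}\label{eq:def}
 \exists Y_1,\dots,Y_m\,\varphi(X_1,\dots,X_n,Y_1,\dots,Y_m)
\end{equation}
with $\varphi$ quantifier-free.
The following invariant is due to Daans, Dittmann and Fehm \cite{DDF}; a variant was introduced independently by Pasten \cite{Pasten}.

\begin{definition}
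The {\em existential rank} $\erk_K(D)$ is the least $m\geq0$ for which $D$ has a definition of the form (\ref{eq:def}).
\end{definition}

Putting two definitions side by side shows that the rank of an intersection is at most the sum of the ranks.
Our subject is the following improvement, which is \cite[Theorem~1.4]{DDF}.
It has been used to define $\mathbb{Q}\setminus\mathbb{Z}$ in $\mathbb{Q}$ with few unknowns, see \cite{Daans10,Sun}.

\begin{theorem}[Theorem \ref{thm:main}]\label{intro:main}
Let $K$ be a finitely generated extension of a perfect field.
Any two diophantine sets $D_1,D_2\subseteq K^n$ of positive existential rank satisfy
$$
 \erk_K(D_1\cap D_2)\leq\erk_K(D_1)+\erk_K(D_2)-1.
$$
\end{theorem}

The difficulty lies with imperfect fields, and the inequality is false for instance over $\mathbb{F}_p((t))$, by \cite[Proposition 5.14]{DDF}.
The proof in \cite{DDF}, which is the only one we know of in the imperfect case, has two parts.
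A model-theoretic part reduces the theorem to a statement on tuples of $p$-th powers. It goes through a quantitative \L o\'s--Tarski theorem and a comparison of $\erk_K$ with two further invariants, the positive-existential rank and the essential fibre dimension.
An arithmetic part then proves that statement using de Jong's alterations \cite{deJong}, the Picard scheme, the finite generation of the N\'eron--Severi group, and Jeong's theorem on rational points of curves that change genus \cite{Jeong}.

The proof given here uses none of these tools.
We replace the arithmetic part by the following explicit result.

\begin{theorem}[Theorem \ref{thm:powers}]\label{intro:powers}
Let $K$ be a separable extension of finite degree $\delta$ of a rational function field $K_0(t_1,\dots,t_d)$, where $K_0$ is perfect of characteristic $p>0$, and let $q>16\delta$ be a power of $p$.
Two elements $x,y\in K$ are both $p$-th powers in $K$ if and only if
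$$
 y+x\,(y^q+x^{q+1})^q
$$
is a $p$-th power in $K$.
\end{theorem}

The reason is that differentiation multiplies the number of poles of a function by at most a constant, whereas raising to the $q$-th power multiplies it by $q$.
The polynomial is chosen so that these two facts conflict (Section \ref{sect:powers}).
We replace the model-theoretic part by the classical construction of a primitive element, with this polynomial added as a correction term (Section \ref{sect:rank}).
Apart from basic field theory, we use only the formula for the degree of a pole divisor and quantifier elimination for algebraically closed fields.

Section \ref{sect:efd} is not needed for Theorem \ref{intro:main}. It shows that the same argument also yields the relation between existential rank and essential fibre dimension over these fields.
We work over a fixed field throughout, and do not treat the versions for general theories of fields that are also studied in \cite{DDF}.

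\begin{remark}
The idea of testing two elements for being $p$-th powers by one polynomial, and of passing to higher powers by the Frobenius map, comes from \cite[Proposition 5.1, Lemma 5.2 and Theorem 5.10]{DDF}.
What is new here is the polynomial, the proof that it works, and its direct use in Proposition \ref{prop:one}.
Height estimates for derivatives like Lemma \ref{lem:derivative} are a standard tool over function fields, see e.g.~\cite{Mason} and \cite[Lemma 5]{KP}.
\end{remark}

\begin{remark}
For perfect fields, a constructive proof of Theorem \ref{intro:main} by Becher and Daans is announced in \cite[Remark 1.12]{DDF}, with a reference to \cite[Chapter 3]{Thesis}. We claim no novelty in that case.
Combining several square roots into one unknown goes back to the relation-combining theorem of Matiyasevich and Robinson \cite{MR}; for $\mathbb{Q}$ see \cite[Theorem 1.2]{ZhangSun}.
A one-parameter family of linear forms separating the points of a finite fibre is also used in \cite[Proposition 2.1]{FehmHu}.
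\end{remark}

\section{\texorpdfstring{Heights and $p$-th powers}{Heights and p-th powers}}\label{sect:powers}

\noindent
The goal of this section is Theorem \ref{intro:powers}.
We begin with a function field $F/k$ in one variable, where $k$ is an arbitrary field, algebraically closed in $F$.

The {\em height} of $a\in F$ is the degree $H(a)=\deg\,(a)_\infty$ of its pole divisor, with $(0)_\infty=0$.
Thus $H(a)=0$ for $a\in k$, while
$$
 H(a)=H(1/a)=[F:k(a)]\qquad\text{for }a\in F\setminus k
$$
by \cite[Theorem 1.4.11]{Stichtenoth}.
Comparing pole divisors, we get $H(a^j)=jH(a)$ for $j\geq1$, and
$$
 H(a\pm b)\leq H(a)+H(b),\qquad H(a/b)\leq H(a)+H(b),
$$
the latter for $b\neq0$.
For the next two lemmas, let $t\in F\setminus k$ be such that $F/k(t)$ is separable, let $\partial$ be the derivation of $F$ with $\partial|_k=0$ and $\partial t=1$, and put $C=4H(t)$.

\begin{lemma}\label{lem:derivative}
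Every $a\in F$ satisfies $H(\partial a)\leq C\cdot H(a)$.
\end{lemma}

\begin{proof}
We may assume $a\notin k$. Let $f\in k[T,X]$ be irreducible with $f(t,a)=0$.
By Gauss's lemma, $f(T,a)$ is irreducible over $k(a)$ and $f(t,X)$ is irreducible over $k(t)$.
Hence $\deg_Tf\leq H(a)$ and $\deg_Xf\leq H(t)$, and $f_X(t,a)\neq0$ by separability, where subscripts on $f$ denote partial derivatives.
Differentiating $f(t,a)=0$ gives
$$
 \partial a=-f_T(t,a)/f_X(t,a).
$$
The pole divisors of the numerator and of the denominator are each at most $H(a)\cdot(t)_\infty+H(t)\cdot(a)_\infty$, which has degree $2H(t)H(a)$.
So the quotient has height at most $4H(t)H(a)$.
\end{proof}

\begin{lemma}\label{lem:key}
Suppose that $F$ has characteristic $p>0$. Let $q>4C$ be a power of $p$ and
\begin{equation}\label{eq:h}
 h(X,Y)=Y+X\,(Y^q+X^{q+1})^q\in\mathbb{F}_p[X,Y].
\end{equation}
If $x,y\in F$ satisfy $\partial(h(x,y))=0$, then $\partial x=\partial y=0$.
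\end{lemma}

\begin{proof}
Put $z=y^q+x^{q+1}$. Since $\partial$ vanishes on $q$-th powers,
$$
 \partial z=x^q\,\partial x\qquad\text{and}\qquad 0=\partial(y+xz^q)=\partial y+z^q\,\partial x.
$$
By the second equation it is enough to prove $\partial x=0$. Suppose not. Then
$$
 x^q=\frac{\partial z}{\partial x},\qquad z^q=-\frac{\partial y}{\partial x},\qquad y^q=z-x^{q+1}.
$$
Let $M=\max\{H(x),H(y),H(z)\}$, which is positive because $x\notin k$.
By Lemma \ref{lem:derivative}, the first two identities give $qH(x)\leq 2CM$ and $qH(z)\leq 2CM$. The third then gives
$$
 qH(y)\leq H(z)+(q+1)H(x)\leq\frac{q+2}{q}\cdot2CM\leq4CM.
$$
Altogether $qM\leq4CM$, contradicting $q>4C$.
\end{proof}

We write $K\pow{j}$ for the set of $j$-th powers in a field $K$.
Recall two facts about a finitely generated extension $K$ of a perfect field $K_0$ of characteristic $p>0$, see \cite[Chapter VIII, \S\S4--5]{Lang}:
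$K/K_0$ has a separating transcendence basis, and an element of $K$ on which all $K_0$-derivations of $K$ vanish lies in $K\pow p$.

\begin{theorem}\label{thm:powers}
Let $K$ be finitely generated over a perfect field $K_0$ of characteristic $p>0$, with separating transcendence basis $t_1,\dots,t_d$, and let $\delta=[K:K_0(t_1,\dots,t_d)]$.
Let $q>16\delta$ be a power of $p$, and $h$ as in {\rm(\ref{eq:h})}.
For $x,y\in K$ we have $h(x,y)\in K\pow p$ if and only if $x,y\in K\pow p$.
\end{theorem}

\begin{proof}
One direction holds because $K\pow p$ is a subfield. For the other, assume $h(x,y)\in K\pow p$.
Let $k_i$ be the relative algebraic closure of $K_0(t_j:j\neq i)$ in $K$.
Then $K/k_i$ is a function field in one variable, and $K/k_i(t_i)$ is separable of degree at most $\delta$.
Let $\partial_i$ be the derivation of $K$ with $\partial_i|_{k_i}=0$ and $\partial_it_i=1$.
It vanishes on the $p$-th power $h(x,y)$, so $\partial_ix=\partial_iy=0$ by Lemma \ref{lem:key}.
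A $K_0$-derivation $\partial$ of $K$ is determined by its values on $t_1,\dots,t_d$. It therefore equals $\sum_i\partial(t_i)\partial_i$ and vanishes on $x$ and $y$.
Hence $x,y\in K\pow p$.
\end{proof}

\begin{corollary}\label{cor:descent}
Let $K$ be finitely generated over a perfect field, and let $m\geq1$.
There is a polynomial $h_m(Y_1,\dots,Y_m)$ over the prime field such that for all $y_1,\dots,y_m$ in the perfect hull of $K$,
$$
 h_m(y_1,\dots,y_m)\in K\quad\Longleftrightarrow\quad y_1,\dots,y_m\in K.
$$
\end{corollary}

\begin{proof}
In characteristic zero take $h_m=0$.
In characteristic $p>0$ take $h$ from Theorem \ref{thm:powers}, and set $h_1=Y_1$ and $h_{m+1}=h(h_m,Y_{m+1})$.
By induction it suffices to show that $h(a,b)\in K$ implies $a,b\in K$, for $a,b$ in the perfect hull.
Let $e\geq0$ be minimal with $a^{p^e},b^{p^e}\in K$.
If $e\geq1$, then $h(a^{p^e},b^{p^e})=h(a,b)^{p^e}\in K\pow p$.
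Theorem \ref{thm:powers} gives $a^{p^e},b^{p^e}\in K\pow p$, contradicting the minimality of $e$.
\end{proof}

\begin{remark}
In characteristic $p>0$, applying the corollary to $p^e$-th roots shows that the set $(K\pow{p^e})^m$ is defined by the parameter-free formula $\exists Y\,(h_m(X_1,\dots,X_m)=Y^{p^e})$.
This is an explicit form of \cite[Theorem 5.10]{DDF}.
Some dependence of $q$ on $K$ is unavoidable, by \cite[Corollary 5.16]{DDF}.
\end{remark}

\section{Existential rank of intersections}\label{sect:rank}

\noindent
We now merge several unknowns, each ranging over finitely many values, into a single one.
Let $K$ be a field with algebraic closure $\Kbar$.
For a quantifier-free formula $\varphi(\ul X,Y_1,\dots,Y_m)$ and $\ul x\in K^n$, we write $\varphi(\ul x,\Kbar)$ for the set of $\ul y\in\Kbar^m$ that satisfy $\varphi(\ul x,\ul y)$.

\begin{definition}\label{def:bounded}
A quantifier-free formula $\varphi(\ul X,\ul Y)$ is {\em bounded in $\ul Y$} if there is $N\geq1$ with the following property: for every $\ul x\in K^n$, some nonzero polynomial in $K[T]$ of degree at most $N$ vanishes at all coordinates of all points of $\varphi(\ul x,\Kbar)$.
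\end{definition}

\begin{lemma}\label{lem:bounded}
Let $K$ be infinite and let $\varphi(\ul X,Y)$ be quantifier-free, where $Y$ is a single variable.
There is a formula $\varphi'(\ul X,Y)$, bounded in $Y$, such that $\exists Y\varphi$ and $\exists Y\varphi'$ are equivalent in $K$.
\end{lemma}

\begin{proof}
Write $\varphi$ as a boolean combination of equations $f_j(\ul X,Y)=0$. Let $s$ be the sum of the degrees of the nonzero $f_j$ in $Y$, and fix distinct $c_0,\dots,c_s\in K$.
For a tuple $\ul x$, let $P_{\ul x}(T)$ be the product of those $f_j(\ul x,T)$ that are not the zero polynomial. Then $P_{\ul x}\neq0$ and $\deg P_{\ul x}\leq s$.
The condition $P_{\ul x}(y)=0$ is quantifier-free in $(\ul x,y)$: it says that for some $j$, we have $f_j(\ul x,y)=0$ and some coefficient of $f_j(\ul x,T)$ is nonzero.
Let $\varphi'(\ul x,y)$ be the conjunction of $\varphi(\ul x,y)$ with
\begin{equation}\label{eq:finite}
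 P_{\ul x}(y)\,(y-c_0)\cdots(y-c_s)=0.
\end{equation}
This formula is bounded in $Y$, with $N=2s+1$.
The truth value of $\varphi(\ul x,y)$ is the same for all $y$ with $P_{\ul x}(y)\neq0$, and one of the $c_i$ is such a $y$.
So if $\varphi(\ul x,Y)$ has a solution in $K$, then so does $\varphi'(\ul x,Y)$. The converse is trivial.
\end{proof}

\begin{proposition}\label{prop:one}
Let $K$ be infinite and finitely generated over a perfect field, and let $\varphi(\ul X,\ul Y)$ be bounded in $\ul Y=(Y_1,\dots,Y_m)$, where $m\geq1$.
Then $\exists\ul Y\varphi$ is equivalent in $K$ to a formula $\exists W\psi(\ul X,W)$ with $\psi$ quantifier-free and $W$ a single variable.
\end{proposition}

\begin{proof}
Take $N$ as in Definition \ref{def:bounded} and $h_m$ as in Corollary \ref{cor:descent}.
Let $r=p^N$ if $K$ has characteristic $p>0$, and $r=1$ otherwise.
Fix a set $S\subseteq K$ with $mN^{2m}$ elements, and for $c\in S$ put
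$$
 g_c(\ul Y)=h_m(\ul Y)+cY_1^r+c^2Y_2^r+\dots+c^mY_m^r.
$$
By quantifier elimination for algebraically closed fields \cite[Theorem 3.2.2]{Marker}, there is a quantifier-free formula $\psi(\ul X,W)$, with parameters from $K$, that is equivalent in $\Kbar$ to
$$
 \bigvee_{c\in S}\exists!\,\ul Y\,\big(\varphi(\ul X,\ul Y)\wedge g_c(\ul Y)=W\big).
$$
Here $\exists!$ stands for `there is exactly one tuple'.
On tuples from $K$, each of the quantifier-free formulas $\varphi$ and $\psi$ has the same truth value in $K$ as in $\Kbar$.
Fix $\ul x\in K^n$ and let $A=\varphi(\ul x,\Kbar)$, a set with at most $N^m$ elements.
We show that $A$ meets $K^m$ if and only if $\psi(\ul x,w)$ holds for some $w\in K$.

Suppose that $\ul y\in A\cap K^m$.
For distinct $\ul a,\ul b\in A$, the difference $g_c(\ul a)-g_c(\ul b)$ is a polynomial in $c$ of degree at most $m$. It is nonzero, because the $r$-th power map is injective on $\Kbar$.
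There are fewer than $N^{2m}$ such pairs, so $g_c$ is injective on $A$ for some $c\in S$.
Then $\psi(\ul x,w)$ holds for $w=g_c(\ul y)\in K$.

Conversely, suppose that $\psi(\ul x,w)$ holds with $w\in K$.
Then for some $c\in S$ there is exactly one $\ul y\in A$ with $g_c(\ul y)=w$.
By uniqueness, $\ul y$ is fixed by all $K$-automorphisms of $\Kbar$, so each $y_j$ is purely inseparable over $K$.
As $y_j$ has degree at most $N$ over $K$, it follows that $y_j^r\in K$.
Therefore
$$
 h_m(\ul y)=w-cy_1^r-\dots-c^my_m^r\in K,
$$
and Corollary \ref{cor:descent} gives $\ul y\in K^m$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $K$ be finitely generated over a perfect field, and let $D_1,D_2\subseteq K^n$ be diophantine sets of existential ranks $m_1,m_2\geq1$.
Then $\erk_K(D_1\cap D_2)\leq m_1+m_2-1$.
\end{theorem}

\begin{proof}
Over a finite field every subset of $K^n$ has rank $0$, so $K$ is infinite.
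Define $D_i$ by $\exists\ul U_i\,\exists Y_i\,\varphi_i(\ul X,\ul U_i,Y_i)$, where $\varphi_i$ is quantifier-free, $\ul U_i$ consists of $m_i-1$ variables, and all quantified variables are distinct.
By Lemma \ref{lem:bounded} we may take $\varphi_i$ bounded in $Y_i$.
Then $\varphi_1\wedge\varphi_2$ is bounded in $(Y_1,Y_2)$, as one sees by multiplying the two polynomials from Definition \ref{def:bounded}.
By Proposition \ref{prop:one}, $\exists Y_1,Y_2\,(\varphi_1\wedge\varphi_2)$ is equivalent in $K$ to $\exists W\psi(\ul X,\ul U_1,\ul U_2,W)$ for a quantifier-free $\psi$.
Thus $D_1\cap D_2$ is defined by $\exists\ul U_1\,\exists\ul U_2\,\exists W\,\psi$, which has $m_1+m_2-1$ quantifiers.
\end{proof}

\section{Fibre dimension}\label{sect:efd}

\noindent
We close with a second application of Section \ref{sect:rank}.
Following \cite[Definition 1.3]{DDF}, the {\em essential fibre dimension} $\efd_K(D)$ of a diophantine set $D\subseteq K^n$ is the least $d\geq0$ such that $D=\pi(V(K))$ for a $K$-scheme $V$ of finite type and a $K$-morphism $\pi\colon V\to\mathbb{A}^n_K$ whose fibres all have dimension at most $d$.
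The next statement is obtained in \cite{DDF} from Corollary 4.21 and Theorem 5.10 there.

\begin{corollary}
If $K$ is finitely generated over a perfect field, then every diophantine set $D\subseteq K^n$ satisfies $\efd_K(D)=\max\{\erk_K(D)-1,0\}$.
\end{corollary}

\begin{proof}
For finite $K$ both sides vanish, so let $K$ be infinite.
Define $D$ with $m=\max\{\erk_K(D),1\}$ quantifiers and apply Lemma \ref{lem:bounded} to the last one.
By (\ref{eq:finite}), the resulting quantifier-free formula describes a constructible subset of $\mathbb{A}_K^{n+m}$ with finite fibres over $\mathbb{A}_K^{n+m-1}$.
Write it as a finite union of locally closed subschemes, and let $V$ be their disjoint union. This gives $\efd_K(D)\leq m-1$.

Conversely, let $\pi\colon V\to\mathbb{A}^n_K$ have fibres of dimension at most $d$. We show that $\erk_K(\pi(V(K)))\leq d+1$.
The rank of a finite union is at most the maximum of the ranks.
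So by noetherian induction we may assume that $V$ is integral and affine, and it suffices to prove the bound for one nonempty open subset of $V$.
Write the coordinate ring of $V$ as $K[\ul x,\ul u,y_1,\dots,y_l]$ with $l\geq1$, where $\ul x$ are the components of $\pi$ and $\ul u$ is a transcendence basis of $K(V)/K(\ul x)$.
The length of $\ul u$ is the dimension of the fibre through the generic point of $V$, hence at most $d$.
Choose $P\in K[\ul X,\ul U][T]$, with leading coefficient $\lambda$, such that $\lambda(\ul x,\ul u)\neq0$ and $P(\ul x,\ul u,y_j)=0$ for all $j$.
The equations of $V$ together with $\lambda\neq0$ define a nonempty open subset $V'$ of $V$ by a formula that is bounded in $(Y_1,\dots,Y_l)$.
By Proposition \ref{prop:one}, $\pi(V'(K))$ is defined by quantifying over $\ul U$ and one further variable.
\end{proof}

\end{document}
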